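# Classification of quasi-reversible bullet models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Casse gave sufficient conditions for an eight-parameter bullet model, under a Poisson stationary measure, to be quasi-reversible for a half turn or a quarter turn of the plane. For every parameter and every symmetry of the square, we determine exactly which ergodic stationary measures of finite density are quasi-reversible. We make no Poisson assumption. For the half turn, outside explicit degenerate cases, Casse's conditions are necessary and force the measure to be Poisson. For the quarter turn, his Poisson hypothesis can be removed, which gives a seven-dimensional family of quasi-reversible measures that are generically not Poisson. We also classify the Poisson stationary measures, prove uniqueness results, and compute the pair correlation of the colliding bullet model with creations.

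## 1. Introduction

### 1.1 The model

A parameter is a vector $\mathfrak p=(\lambda_0,\lambda_V,\lambda_H,\tau_V,\tau_H,p_V,p_H,p_0)$ of nonnegative numbers with $p_\times:=1-p_V-p_H-p_0\ge0$. Vertical lines grow upwards and horizontal lines grow to the right, according to the following rules [1].

- A pair of lines, one of each direction, is created at rate $\lambda_0$ per unit area.
- A vertical line emits a horizontal line at rate $\lambda_V$ and turns into one at rate $\tau_V$. Horizontal lines behave symmetrically, with rates $\lambda_H$ and $\tau_H$.
- When two lines meet, only the vertical one continues with probability $p_V$, only the horizontal one with probability $p_H$, neither with probability $p_0$, and both with probability $p_\times$.

Put
$$r_V=\lambda_V+\tau_V,\qquad r_H=\lambda_H+\tau_H,\qquad k_V=p_H+p_0,\qquad k_H=p_V+p_0 .$$
Thus $k_V$ is the probability that a meeting stops the vertical line.

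The *input* of a rectangle is the set of points where lines enter through its bottom and left sides. The *output* is defined likewise on the top and right sides. A *state* of $\mathfrak p$ is a translation-invariant law $\mu$ on locally finite diagrams in $\mathbb R^2$ such that in every rectangle, given the input, the diagram is grown by the rules. States are the whole-plane laws associated with the stationary measures of [1].

Let $\eta_y$ be the point process of vertical lines crossing height $y$, and $\zeta_x$ that of horizontal lines crossing abscissa $x$. Their intensities $v$ and $h$ are the *densities* of the state. **Throughout, states are assumed to have finite densities.**

We write $P_{h,v}$ for the state, if it exists, in which the bottom and left inputs are independent Poisson processes of intensities $v$ and $h$. "Ergodic" refers to the group of all translations of $\mathbb R^2$. A state is *active* if lines of both directions are born, that is, if $\lambda_0+r_Hh>0$ and $\lambda_0+r_Vv>0$.

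Let $g\in D_4$ be a symmetry of the square. A state $\mu$ is *$g$-quasi-reversible* if $g\mu$ is a state of some parameter $\tilde{\mathfrak p}$. We write $s_\theta$ for the rotation by $\theta$, and set $\iota(x,y)=(y,x)$ and $\sigma(x,y)=(x,-y)$. The map $\iota$ sends states to states, exchanging $V$ and $H$.

### 1.2 Previous results

Consider the following systems in the unknowns $h,v>0$:
$$\lambda_0=p_0hv,\qquad r_Hh=\tau_Vv+p_Hhv,\qquad r_Vv=\tau_Hh+p_Vhv; \tag{H}$$
$$\lambda_0=\tau_Vv,\qquad r_H=k_Vv; \tag{Q}$$
$$\lambda_0=\tau_Hh,\qquad r_V=k_Hh. \tag{Q$'$}$$
After eliminating $\tilde{\mathfrak p}$, the two main theorems of [1] read as follows.

**Theorem A** (Casse [1, §3.2 and §3.3]). *Let $h,v>0$.*

1. *If (H) holds, then $P_{h,v}$ exists and is $s_\pi$-quasi-reversible, with $\tilde\lambda_0=\lambda_0$, $\tilde r_V=r_V$ and $\tilde r_H=r_H$.*
2. *If (Q) holds and $P_{h,v}$ exists, then $P_{h,v}$ is $s_{\pi/2}$-quasi-reversible.*

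The case $\tilde{\mathfrak p}=\mathfrak p$ of part 1 is due to Boyer, Casse, Enriquez and Singh [2]. To my knowledge, Theorem A is the best previous result for this class. It gives only sufficient conditions, and only for Poisson states.

Stationary measures have been classified for some individual models. Aldous and Diaconis did this for Hammersley's process [3]. For the colliding bullet model with creations (CBMC), $\mathfrak p=(0,1,1,0,0,0,0,1)$, uniqueness of the nonempty stationary measure is reported in [1], from the work cited there as [BCGKP15].

There are also lattice analogues, concerning stationarity and directional reversibility [4, 5, 6] and ergodicity in the presence of a stationary Bernoulli measure [7]. They concern finite alphabets, mostly with positive rates, and do not cover bullet models.

### 1.3 New results

The first theorem removes the Poisson hypothesis from Theorem A(2).

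**Theorem 1.** *Let $v>0$ solve (Q), and suppose $\kappa:=\tau_H+k_Hv>0$. There is a unique state $T_v$ in which the bottom input is Poisson of intensity $v$ and independent of the left input. It is ergodic and $s_{\pi/2}$-quasi-reversible, and its horizontal density is $h=(\lambda_0+r_Vv)/\kappa$. If $h>0$, it is a Poisson state if and only if*
$$(r_V-k_Hh)(p_0hv-\lambda_0)=0. \tag{1}$$

For example, let the horizontal lines of the CBMC turn at rate $1$, so that $\mathfrak p=(0,1,1,0,1,0,0,1)$. Then $v=2$, $h=2/3$, and (1) fails. In general, (Q) is solvable on the seven-dimensional set where $k_V,r_H>0$ and $\lambda_0=\tau_Vr_H/k_V$. Theorem A(2) reaches only the proper algebraic subset given by (1).

The main result is the full classification.

**Theorem 2.** *Let $\mathfrak p$ be any parameter, and let $\mu$ be an ergodic state with densities $(h,v)$.*

**(a)** *If $\mu$ is active, the following are equivalent:*

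- *(i) $\mu$ is $s_\pi$-quasi-reversible;*
- *(ii) the system (H) has a positive solution;*
- *(iii) $(h,v)$ solves (H) and $\mu=P_{h,v}$.*

**(b)** *If $\mu$ is active, the following are equivalent:*

- *(i) $\mu$ is $s_{\pi/2}$-quasi-reversible;*
- *(ii) the system (Q) has a positive solution;*
- *(iii) $v$ solves (Q) and $\mu=T_v$.*

**(c)** *If $\mu$ is not active, it is $g$-quasi-reversible for every $g\in D_4$.*

This covers all of $D_4$. Quasi-reversibility for $g$ and for $\iota g$ are equivalent, and $s_{3\pi/2}=\iota s_{\pi/2}\iota$ is governed by (Q′).

It also covers non-ergodic states. Ergodic components of states are states (§2.2), so $g\mu$ is a state of $\tilde{\mathfrak p}$ exactly when the same holds for almost every component of $\mu$.

**Theorem 3.** *For $h,v>0$, the state $P_{h,v}$ exists if and only if either (H) holds, or both (Q) and (Q′) hold.*

**Corollary 4.** *Suppose that (Q) or (Q′) has a positive solution, or that (H) has exactly one. Then there is at most one active ergodic state. If moreover $\lambda_0>0$, there is at most one state. In particular, $P_{1,1}$ is the only state of the loop model $(1,0,0,1,1,0,0,1)$ of [1].*

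The last result concerns the problem that motivated [1], the law of the CBMC at a fixed time. Let $\ell_V$ and $\ell_H$ be the length measures on the vertical and horizontal lines.

**Proposition 5.** *Assume (Q) and (Q′), and put $\kappa=\tau_H+k_Hv$ and $\kappa'=\tau_V+k_Vh$. Let $x<x'$ and $y>y'$. Under $P_{h,v}$, the covariance density of $\ell_V$ at $(x,y)$ and $\ell_H$ at $(x',y')$ is*
$$(p_0hv-\lambda_0)\,e^{-\kappa(x'-x)-\kappa'(y-y')}.$$
*For the other three choices of directions it is zero.*

For the CBMC, take $x+y$ as time and $x-y$ as position. Two bullets at distance $d$ then have pair correlation $1+e^{-d}$ if they are moving apart, and $1$ otherwise.

## 2. Tools

### 2.1 Vertices and densities

There are nine vertex types $t$, named by their shapes. Let $n_t$ be the point process of vertices of type $t$, and let $m$ be the point process of meetings. To each type we attach a weight $w_t$ and a measure $\nu_t$:

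| $t$ | $\llcorner$ | $\vdash$ | $\ulcorner$ | $\bot$ | $\lrcorner$ | $\urcorner$ | $\dashv$ | $\top$ | $+$ |
|---|---|---|---|---|---|---|---|---|---|
| $w_t$ | $\lambda_0$ | $\lambda_V$ | $\tau_V$ | $\lambda_H$ | $\tau_H$ | $p_0$ | $p_V$ | $p_H$ | $p_\times$ |
| $\nu_t$ | $\mathrm{Leb}$ | $\ell_V$ | $\ell_V$ | $\ell_H$ | $\ell_H$ | $m$ | $m$ | $m$ | $m$ |

The births and deaths of vertical lines are
$$b_V=n_\llcorner+n_\bot+n_\lrcorner,\qquad d_V=n_\ulcorner+n_\top+n_\urcorner .$$
Define $b_H$ and $d_H$ symmetrically.

In a rectangle $\Lambda$ with a given finite input, the number of segments is dominated by a Yule process with immigration, so it has all moments. A diagram $U$ is described by its *skeleton* (its class under increasing reparametrisations of the two axes) and by one coordinate for each segment. Multiplying the densities of the exponential clocks shows that, given the input, $U$ has density
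$$W(U)=e^{-\lambda_0|\Lambda|-r_V\ell_V(\Lambda)-r_H\ell_H(\Lambda)}\prod_t w_t^{\,n_t(\Lambda)}. \tag{2}$$
On each skeleton, the reference measure is Lebesgue measure on the coordinates of the non-input segments; see [1, §5.1].

The next lemma is Casse's quarter-turn computation, with the left input held fixed.

**Lemma 6.** *Let $v>0$ solve (Q), and put*
$$\mathfrak p'=(\lambda_0,\ \lambda_V,\ vp_H,\ \tau_V,\ vp_0,\ p_V,\ \lambda_H/v,\ \tau_H/v).$$
*Give a rectangle any fixed left input and a Poisson$(v)$ bottom input. The diagram, reflected top to bottom, is a $\mathfrak p'$-diagram with the reflected left input and a Poisson$(v)$ bottom input. In particular, the top output is Poisson$(v)$ whatever the left input.*

*Proof.* By (Q), $\mathfrak p'$ has the same $\lambda_0,r_V,r_H,p_\times$ as $\mathfrak p$. The reflection exchanges $\llcorner\leftrightarrow\ulcorner$, $\bot\leftrightarrow\top$ and $\lrcorner\leftrightarrow\urcorner$. We have $w'_{\sigma t}=vw_t$ for the three types in $d_V$, $w'_{\sigma t}=w_t/v$ for the three types in $b_V$, and $w'_{\sigma t}=w_t$ otherwise.

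Suppose $U$ has $i$ bottom inputs and $j$ top outputs. Then $d_V(\Lambda)-b_V(\Lambda)=i-j$, so $v^jW'(\sigma U)=v^iW(U)$. Up to the same Poisson normalising constant, these are the two densities to be compared. ∎

### 2.2 Compensation and balance

For a random measure $X$ and a bounded random variable $F$, write $X^F=\mathbb E[F\,X(\cdot)]$.

Growing a large rectangle in two stages gives the Markov property of a state: given the diagram outside an open north-east quadrant $D$, the diagram in $D$ is grown from its input by the rules. If $F$ is determined by the diagram outside $D$, the compensation formula therefore gives
$$n_t^F=w_t\,\nu_t^F\quad\text{on }D. \tag{3}$$
We never use this for $t=+$, and terms with zero coefficient are omitted. In particular, on $D$,
$$b_V^F=\lambda_0\mathrm{Leb}^F+r_H\ell_H^F,\qquad d_V^F=\tau_V\ell_V^F+k_Vm^F .$$

We have $\ell_V=\eta_y(dx)\,dy$ and, as distributions,
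$$\partial_y\ell_V=b_V-d_V .$$
By stationarity, $d_V$ has the same finite intensity $\lambda_0+r_Hh$ as $b_V$. Hence $y\mapsto\eta_y(I)$ is continuous in $L^1$ for every bounded interval $I$. The symmetric statements hold for horizontal lines. It follows that every $n_t$ with $t\ne+$ has finite intensity.

Let $\mathcal I$ be the σ-field of events invariant under vertical translations. Approximating such an event by local events and translating shows that, up to null sets, it is determined by any upper half-plane and by any lower half-plane. So conditioning on $\mathcal I$ preserves the Markov property. The same holds for the smaller σ-field of fully invariant events, so ergodic components of states are states.

For $\mathcal I$-measurable $F$, identity (3) thus holds on the whole plane. Also $\partial_y\ell_V^F=0$. This gives the balance equation
$$\lambda_0\mathrm{Leb}^F+r_H\ell_H^F=\tau_V\ell_V^F+k_Vm^F. \tag{4}$$
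Taking $F=1$, an active state satisfies $\tau_V+k_V>0$, and symmetrically $\tau_H+k_H>0$. It clearly also has $h,v>0$.

### 2.3 Recognising Poisson inputs

We use the following standard consequence of the theorems of Watanabe [8] and Jacod [9].

**(W)** *Let $\xi$ be a simple point process on $(0,\infty)$ with locally finite mean, adapted to a filtration $(\mathcal G_x)_{x\ge0}$. Let $\bar\xi$ be a $\mathcal G_0$-measurable random measure with $\mathbb E[\xi(I)\mid\mathcal G_x]=\bar\xi(I)$ for all bounded intervals $I\subset(x,\infty)$. Then the law of $\xi$ given $\mathcal G_0$ depends only on $\bar\xi$. If $\bar\xi=v\,dx$, this law is Poisson$(v)$.*

**Lemma 7.** *Consider a state. Let $\mathcal J$ be either $\mathcal I$ or the trivial σ-field, and put $\bar\eta=\mathbb E[\eta_0\mid\mathcal J]$. Suppose that $\mathbb E[\zeta_x\mid\mathcal J]=h\,dy$ for all $x$. Suppose also that the bottom and left inputs of each rectangle are independent given $\mathcal J$. Then*
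$$\mathbb E[m\mid\mathcal J]=h\,\bar\eta(dx)\,dy .$$

*Proof.* Cut a rectangle $\Lambda$ into dyadic cells. Once the cells are small, each meeting lies in its own cell, and its two incoming lines cross the bottom and left sides of that cell. So $m(\Lambda)$ is at most the lower limit of the sum, over cells, of the product of the two input counts. By Fatou's lemma, $\mathbb E[m\mid\mathcal J]\le h\,\bar\eta(dx)\,dy$. It remains to show that $m$ has intensity at least $hv$.

Let $X$ and $Y$ be the bottom and left input counts of $[0,a]\times[0,b]$. By conditional independence,
$$\mathbb P(X=Y=1)\ge hvab-hb\,\mathbb E[X\mathbf 1_{X\ge2}]-\mathbb E\big[\bar\eta([0,a])\,Y\mathbf 1_{Y\ge2}\big].$$
Take $a$ and $b$ to be reciprocals of integers. For fixed $a$, the last term is $o(b)$. Indeed, the sum of the $1/b$ vertical translates of its integrand tends to $0$, because $\zeta_0$ is simple, and is dominated by the integrable variable $\bar\eta([0,a])\,\zeta_0([0,1])$. Similarly, $\mathbb E[X\mathbf 1_{X\ge2}]=o(a)$.

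Given $X=Y=1$, a meeting occurs with probability at least $e^{-\lambda_0ab-r_Vb-r_Ha}$. Divide by $ab$, let $b\to0$, and then let $a\to0$. ∎

## 3. Poisson states: proof of Theorem 3

If (H) holds, apply Theorem A(1). Suppose instead that (Q) and (Q′) hold. By Lemma 6, independent Poisson inputs to a quadrant are preserved when its corner moves up. By symmetry they are preserved when it moves right. So $P_{h,v}$ exists.

Conversely, suppose $P_{h,v}$ exists. The stationary process $y\mapsto\eta_y|_{(0,a)}$ changes only at the heights of horizontal segments. We equate the rate of segments just below which it is empty with the rate of segments just above which it is empty. The first rate is $e^{-va}(h+\lambda_0a)$.

To compute the second, let $e^{-vu}G(u)$ be the probability that a horizontal line, sent into an interval of length $u$ carrying Poisson$(v)$ vertical lines, leaves that interval empty. The line must neither split nor turn. It must also stop every vertical line, surviving each meeting except possibly the last. With $c=r_H-p_Hv$ and $\alpha=r_H-k_Vv$, this gives
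$$G(u)=e^{-cu}+p_0v\int_0^ue^{-cs}\,ds,\qquad G'(u)=-\alpha e^{-cu}.$$

A segment that leaves $(0,a)$ empty either enters from the left or comes from a turn of the leftmost vertical line. Therefore
$$h+\lambda_0a=hG(a)+\tau_Vv\int_0^aG(u)\,du\qquad(a>0).$$
The first two derivatives at $a=0$ give $\lambda_0=\tau_Vv-h\alpha$ and $\alpha(hc-\tau_Vv)=0$. Substituting the first identity into the second, we obtain
$$\lambda_0+r_Hh=\tau_Vv+k_Vhv,\qquad (r_H-k_Vv)(p_0hv-\lambda_0)=0 .$$
The symmetric equations hold as well. If $\lambda_0=p_0hv$, these equations give (H). Otherwise they give (Q) and (Q′). ∎

## 4. The quarter turn

Since $s_{\pi/2}=\iota\sigma$, we may work with $\sigma$ in place of $s_{\pi/2}$.

### 4.1 Proof of Theorem 1

Give the quadrant a Poisson$(v)$ bottom input. For each $b>0$, the process $(\zeta_x|_{(0,b)})_{x\ge0}$ is Markov on the finite subsets of $(0,b)$.

Fix $\zeta_0$. By Lemma 6, $\eta_{y-}$ is Poisson$(v)$ for every $y$. A horizontal line starting at $(s,y)$ reaches abscissa $x$ with conditional probability
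$$e^{-\tau_H(x-s)}(1-k_H)^{\eta_{y-}((s,x))}.$$
Its mean is $e^{-\kappa(x-s)}$. New horizontal lines start at rate $(\lambda_0\,ds+r_V\eta_{y-}(ds))\,dy$. The Mecke formula for the Poisson process therefore gives, for every interval $J$,
$$\mathbb E[\zeta_x(J)\mid\zeta_0]=e^{-\kappa x}\zeta_0(J)+(\lambda_0+r_Vv)\,|J|\int_0^xe^{-\kappa s}\,ds. \tag{5}$$

From any configuration with at most $n$ points, the process is empty at $x=1$ with probability at least some $\varepsilon(n,b)>0$. To see this, use one of the following events.

- If $\tau_H>0$: no vertical line enters, the horizontal lines turn in order from the top down, and no other clock rings.
- If $k_H>0$: exactly $n$ vertical lines enter, each stops the first horizontal line it meets, and no clock rings.

So the number of points satisfies a geometric drift condition, and its sublevel sets satisfy a minorisation condition. By Harris's theorem [10], the time-one chain has a unique invariant law $\pi_b$ and converges to it in total variation from every starting point. By uniqueness, $\pi_b$ is invariant at all times. By (5), it has intensity $h=(\lambda_0+r_Vv)/\kappa$.

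The process restricted to a subinterval $(c,c')$ is a copy of the process of height $c'-c$. This is because, by Lemma 6, its bottom input is Poisson$(v)$ and independent of the left input. By uniqueness, the laws $\pi_b$ are therefore the restrictions of one shift-invariant law $\pi$ on $(0,\infty)$.

The input law $\pi\otimes\mathrm{Poisson}(v)$ is preserved when the corner of the quadrant moves right, by invariance of $\pi$. It is preserved when the corner moves up, by Lemma 6. It thus defines a state $T_v$.

In any state with an independent Poisson$(v)$ bottom input, the law of the left input is invariant for the Markov process. So $T_v$ is unique. Convergence in total variation makes $T_v$ mixing under horizontal translations, hence ergodic. Lemma 6, applied in each rectangle, shows that $\sigma T_v$ is a state of $\mathfrak p'$.

Finally, let $h>0$. If $T_v$ is Poisson, Theorem 3 gives (1). Conversely, the formula for $h$ reads $\lambda_0+r_Vv=\tau_Hh+k_Hhv$. Together with (Q), this shows that $r_V=k_Hh$ implies (Q′), and that $\lambda_0=p_0hv$ implies (H). In either case $P_{h,v}$ exists, and it equals $T_v$ by uniqueness. ∎

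### 4.2 Proof of Theorem 2(b)

Theorem 1 gives (iii)⇒(i).

**(i)⇒(ii).** If $\lambda_0=\tau_V=0$, activity gives $r_H,k_V>0$, and $r_H/k_V$ solves (Q). So assume $\lambda_0+\tau_V>0$.

Let $\sigma\mu$ be a state of $\tilde{\mathfrak p}$, and let $F$ be bounded and determined by the half-plane $\{x\le0\}$. Apply (3) to both $\mu$ and $\sigma\mu$, for $n_\ulcorner$, for $n_\llcorner$, and for the ends of vertical lines. On $\{x>0\}$ we obtain
$$\tau_V\ell_V^F=\tilde\lambda_0\mathrm{Leb}^F,\qquad \lambda_0\mathrm{Leb}^F=\tilde\tau_V\ell_V^F, \tag{6}$$
$$\partial_y\ell_V^F=(\lambda_0-\tilde\lambda_0)\mathrm{Leb}^F+(r_H-\tilde r_H)\ell_H^F. \tag{7}$$
Taking $F=1$ in (6) shows that $\tau_V$ or $\tilde\tau_V$ is positive. Hence $\ell_V^F=0$ for every centred $F$. By translation invariance and (W), $\eta_0|_{(0,\infty)}$ is Poisson$(v)$ and independent of the left half-plane. By Lemma 7, $m$ has intensity $hv$.

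Now let $F$ be the centred indicator of $\{\zeta_0(J)=0\}$ for a short interval $J$. Then
$$\mathbb E[F\zeta_0(J)]=-h|J|\,\mathbb P(\zeta_0(J)=0)\ne0 .$$
By $L^1$-continuity, $\ell_H^F$ does not vanish on $\{x>0\}$. So (7) forces $\tilde r_H=r_H$.

Taking $F=1$ in (7) and (6) now gives $\lambda_0=\tilde\lambda_0=\tau_Vv$. Then (4) gives $r_Hh=k_Vhv$. Thus $v$ solves (Q).

**(ii)⇒(iii).** Let $v_0>0$ solve (Q).

We first show that if $\tau_V=0$, then $\zeta_0$ almost surely has infinitely many positive points. In this case $\lambda_0=0$, and activity gives $r_V,k_V>0$. A rectangle with nonempty input has nonempty right output with positive probability. Indeed, if there is a vertical input, the rightmost one can emit a horizontal line before anything else happens. Otherwise a horizontal input can cross the rectangle.

The event $\{\zeta_0=\emptyset\}$ belongs to $\mathcal I$. By the Markov property, on this event every rectangle with its right side on $\{x=0\}$ almost surely has empty input. The left half-plane is then empty, which has probability zero by the ergodic theorem. So the stationary point process $\zeta_0$ is almost surely nonempty, and the claim follows.

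Now fix $a>0$ and condition on $\zeta_0$. Then $y\mapsto\eta_y|_{(0,a)}$ is a time-inhomogeneous Markov process. Let $\rho_y$ be its law at height $y$, and let $\Gamma_n$ be its kernel from height $0$ to height $n$. Every finite configuration $\xi$ satisfies $\Gamma_n(\xi,\{\emptyset\})>0$ for all large $n$, by one of the following events.

- If $\tau_V>0$: the vertical lines turn in order from right to left, below the first left input, and no other clock rings.
- If $\tau_V=0$: each left input stops the first vertical line it meets, and no clock rings. This uses the claim above.

Let $\Pi$ be the Poisson$(v_0)$ law on $(0,a)$. By Lemma 6, all the transition kernels preserve $\Pi$. The variables $\Delta_n=\|\rho_n-\Pi\|_{\rm TV}$ are therefore nonincreasing in $n$. They are identically distributed by stationarity, so they are almost surely all equal.

Suppose $\Delta_0>0$. For large $n$, the kernel $\Gamma_n$ sends both the positive and the negative part of $\rho_0-\Pi$ to measures that charge $\emptyset$. This gives $\Delta_n<\Delta_0$, a contradiction.

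Hence the bottom input is Poisson$(v_0)$ and independent of $\zeta_0$. In particular $v=v_0$. Activity gives $\kappa>0$, so $\mu=T_v$ by Theorem 1. ∎

## 5. The half turn

For a parameter $\tilde{\mathfrak p}$, define the random measures
$$c_\urcorner=\tilde\lambda_0\mathrm{Leb},\quad c_\dashv=\tilde\lambda_V\ell_V,\quad c_\lrcorner=\tilde\tau_V\ell_V,\quad c_\top=\tilde\lambda_H\ell_H,\quad c_\ulcorner=\tilde\tau_H\ell_H .$$
These are the clock intensities of the $\tilde{\mathfrak p}$-dynamics run downwards and to the left. Consider the following identity, for these five types:
$$n_t^F=c_t^F\ \text{ on }\{y<0\},\quad\text{for all bounded }F\text{ determined by }\{y>0\}. \tag{8}$$
Say that a state has **property (B)** if (8) holds for some $\tilde{\mathfrak p}$ with $\tilde\lambda_0=\lambda_0$, $\tilde r_V=r_V$ and $\tilde r_H=r_H$. We show that each of (i) and (ii) in Theorem 2(a) implies (B), and that (B) forces the state to be Poisson.

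Let $\mathcal N_z$ be the σ-field of the north-west quadrant with corner $z$. If $F$ is $\mathcal N_z\vee\mathcal I$-measurable, then both (3) and a translate of (8) apply on the open south-east quadrant at $z$. On that quadrant, (8) therefore implies
$$\begin{aligned}\partial_y\ell_V^F&=(\lambda_0-\tilde\lambda_0)\mathrm{Leb}^F+(r_H-\tilde r_H)\ell_H^F,\\ \partial_x\ell_H^F&=(\lambda_0-\tilde\lambda_0)\mathrm{Leb}^F+(r_V-\tilde r_V)\ell_V^F.\end{aligned} \tag{9}$$

**Lemma 8.** *In an active ergodic state with property (B), the bottom input is Poisson$(v)$ and independent of the left input. Moreover, $(h,v)$ solves (H).*

*Proof.* The right sides of (9) vanish. Let $F$ be $\mathcal N_{(x,0)}\vee\mathcal I$-measurable, and let $I\subset(x,\infty)$ be a bounded interval. Then $\mathbb E[F\eta_y(I)]$ is constant for $y\le0$. Average over $y$ and apply the $L^1$ ergodic theorem. This gives
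$$\mathbb E[\eta_0(I)\mid\mathcal N_{(x,0)}\vee\mathcal I]=\bar\eta(I),\qquad\text{where }\bar\eta=\mathbb E[\eta_0\mid\mathcal I].$$
By (W), the bottom and left inputs of any rectangle are independent given $\mathcal I$.

By vertical stationarity, $\mathbb E[\zeta_x\mid\mathcal I]=H_x\,dy$, where $H_x$ is the asymptotic density of $\zeta_x$. The second equation of (9), with $\mathcal I$-measurable $F$, gives $H_x=H_0$ almost surely. So $H_0$ is invariant under all translations, and $H_0=h$ by ergodicity.

Lemma 7 now applies, and (4) becomes
$$(\lambda_0+r_Hh)\,dx=(\tau_V+k_Vh)\,\bar\eta(dx).$$
By activity, $\tau_V+k_Vh>0$. Hence $\bar\eta$ is deterministic and equals $v\,dx$. The first assertion follows from (W).

The intensity of $m$ is $hv$. Computing the intensity of $n_\urcorner$ from (3) and from (8) gives $p_0hv=\lambda_0$. Subtracting this from (4), and from its symmetric version, gives the other two equations of (H). ∎

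**Lemma 9.** *An active ergodic $s_\pi$-quasi-reversible state has property (B).*

*Proof.* Let $s_\pi\mu$ be a state of $\tilde{\mathfrak p}$. Identity (3) for $s_\pi\mu$ gives (8). Taking $F=1$ in (9), we get
$$\delta:=\lambda_0-\tilde\lambda_0=(\tilde r_H-r_H)h=(\tilde r_V-r_V)v .$$
We must show that $\delta=0$. If not, we may assume $\delta>0$, exchanging $\mu$ and $s_\pi\mu$ if necessary. Then $\tilde r_H,\tilde r_V>0$.

Let $F$ be $\mathcal N_z$-measurable. Comparing (3) and (8) on the south-east quadrant at $z$ gives
$$\tau_V\ell_V^F=\tilde\tau_H\ell_H^F,\quad \tau_H\ell_H^F=\tilde\tau_V\ell_V^F,\quad p_Vm^F=\tilde\lambda_V\ell_V^F,\quad p_Hm^F=\tilde\lambda_H\ell_H^F .$$
Either one of $\tilde\tau_H,\tilde\tau_V$ is positive, or both $\tilde\lambda_H$ and $\tilde\lambda_V$ are. In each case $\ell_V^F$ and $\ell_H^F$ are proportional, with a ratio that does not depend on $F$. Taking $F=1$ identifies the ratio: $h\,\ell_V^F=v\,\ell_H^F$.

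For centred $F$, equation (9) now reads $\partial_y\ell_V^F=-(\delta/v)\,\ell_V^F$. So $\mathbb E[F\eta_y(I)]$ is a multiple of $e^{-\delta y/v}$. It stays bounded by $\|F\|_\infty v|I|$ as $y\to-\infty$, so it is zero. Thus $\ell_V^F=\ell_H^F=0$ on the south-east quadrant.

By (W), the crossings of the ray going right from $z$ form a Poisson$(v)$ process independent of $\mathcal N_z$. Likewise, the crossings of the ray going down from $z$ form a Poisson$(h)$ process independent of $\mathcal N_z$. Hence the input and the output of an $a\times b$ rectangle are each empty with probability $e^{-va-hb}$.

By the forward rules, the rectangle itself is empty with probability $e^{-va-hb-\lambda_0ab}$. By the backward rules, this probability is $e^{-va-hb-\tilde\lambda_0ab}$. So $\delta=0$, a contradiction. ∎

The next lemma compares a boundary cost with a bulk gain, as in the entropy method of Holley [11] and Künsch [12]. Here the input of an unknown state is not known to have finite entropy. We get around this by stretching the diagram slightly.

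**Lemma 10.** *If (H) has a positive solution $(h_0,v_0)$, then every ergodic state $\mu$ has property (B).*

*Proof.* Let $P=P_{h_0,v_0}$, and let $\tilde{\mathfrak p}$ be the reverse parameter from Theorem A(1). Fix one of the five types $t$.

Let $f,g\ge0$ be Lipschitz functions with compact support in $\{y>0\}$. Put
$$\phi(U)=\exp\Big(-\int f\,d\ell_V-\int g\,d\ell_H\Big),\qquad \phi_z(U)=\phi(U-z).$$
It suffices to show that $\phi_z\,n_t(dz)$ and $\phi_z\,c_t(dz)$ have the same intensity under $\mu$. Indeed, the functions $\phi$ form a multiplicative class that contains $1$ and generates the σ-field of the upper half-plane. The Palm measures of $n_t$ and $c_t$ then agree on that σ-field, and Campbell's formula gives (8).

Suppose the two intensities differ by $\Delta\ne0$. For small $\theta$ of the same sign as $\Delta$, the signed random measure
$$\Sigma(dz)=\theta\phi_z\,n_t(dz)-(e^{\theta\phi_z}-1)\,c_t(dz)$$
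has intensity $s=\theta\Delta+O(\theta^2)>0$.

Choose $R\ge2$ so that $f$ and $g$ vanish outside the disc of radius $R-1$ about the origin. Put $\Lambda_L=[2R,L-2R]^2$ and $S_L=\Sigma(\Lambda_L)$. Then $S_L$ depends only on the diagram in $[0,L]^2$. By the ergodic theorem,
$$S_L/L^2\to s\quad\text{in }\mu\text{-probability}. \tag{10}$$
Below, $L$ is large and $C$ denotes constants that do not depend on $L$.

*Step 1: an exponential bound under $P$.* Under $P$, the diagram can be grown downwards by the rules of $\tilde{\mathfrak p}$. Vertices of type $t$ are produced by a clock of intensity $c_t$, and $\phi_z$ is known before the growth reaches the height of $z$. So $e^{S_L}$ is the likelihood ratio for multiplying the rate of this clock by $e^{\theta\phi_z}$ in $\Lambda_L$. Hence
$$\mathbb E_P\,e^{S_L}\le1. \tag{11}$$

*Step 2: stretching.* Let $A_L$ be the event that $[0,L]^2$ has at most $KL$ inputs and at most $KL^2$ segments. By Markov's inequality, we can fix $K\ge1$ so that $\mu(A_L)\ge1/2$ for all large $L$. Put $\varepsilon=1/(KL^2)$.

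Let $U\in A_L$ have $n$ inputs, and let $u\in(0,\varepsilon)^n$, with one entry for each input. We define a diagram $U^u$ in $[0,L+1/L]^2$ with the same skeleton as $U$. A vertical segment of abscissa $x$ is moved to $x+\sum u_i$, where the sum runs over the bottom inputs of abscissa at most $x$. Horizontal segments are moved in the same way, using the left inputs. Outgoing segments are extended to the new boundary.

Every coordinate and every segment length changes by at most $1/L$, and the area grows by at most $3$. By (2), $W(U^u)\ge e^{-CL}W(U)$. The Poisson density of the input of $U^u$ under $P$ is also at least $e^{-CL}$.

Fix the input of $U$. The input of $U^u$ then determines $u$, so the map $(U,u)\mapsto U^u$ is injective. On each skeleton it is affine, with a triangular linear part of determinant $1$. Changing variables in (11) gives
$$1\ge e^{-CL}\,\mathbb E_\mu\Big[\mathbf 1_{A_L}\int_{(0,\varepsilon)^n}e^{S_L(U^u)}\,du\ \Big|\ \text{input of }U\Big]. \tag{12}$$

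*Step 3: stretching changes $S_L$ little.* Let $M_z$ be the number of segments of $U$ within distance $R$ of $z$. Suppose $z$ is within distance $1$ of $\Lambda_L$ and $|z'-z|\le2/L$. Since $f$ and $g$ are Lipschitz,
$$|\phi_{z'}(U^u)-\phi_z(U)|\le C\min(1,M_z/L).$$
Each vertex moves by at most $2/L$. Each segment is translated by at most $2/L$ and prolonged by at most $1/L$.

Put $X=n_t+\ell_V+\ell_H+\mathrm{Leb}$. It follows that on $A_L$, for all $u$, we have $|S_L(U^u)-S_L(U)|\le\mathcal E_L$, where
$$\mathcal E_L=C\int_{[0,L]^2}\min(1,M_z/L)\,X(dz)+C\,X\big(\{z:\operatorname{dist}(z,\partial\Lambda_L)\le1\}\big)+CL .$$
The measure $X$ has finite intensity, and $M_z<\infty$. By stationarity and dominated convergence, $\mathbb E_\mu\mathcal E_L=o(L^2)$.

*Conclusion.* On $A_L$ we have $\varepsilon^n\ge\varepsilon^{KL}\ge e^{-CL\log L}$. Averaging (12) over the input therefore gives
$$\mathbb E_\mu\big[\mathbf 1_{A_L}e^{S_L-\mathcal E_L}\big]\le e^{CL\log L}.$$
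By (10) and Step 3, the left side is at least $\tfrac14e^{sL^2/2}$ for large $L$. This is a contradiction. ∎

**Proof of Theorem 2(a).** Conditions (i) and (ii) are each preserved by $\iota$. By Lemmas 9 and 10, either one gives property (B) for both $\mu$ and $\iota\mu$. Lemma 8, applied to both states, gives (iii). Conversely, (iii) implies (ii) trivially, and it implies (i) by Theorem A(1). ∎

## 6. Remaining proofs

**Proof of Theorem 2(c).** By symmetry, assume that no horizontal lines are born. By balance none die, so all horizontal segments are full lines. If no vertical lines are born either, the diagram consists of full lines, and every $g\mu$ is a state of the zero parameter.

Otherwise $h,v>0$, and therefore $\lambda_0=r_V=\tau_H=0$. Vertical lines must then die at meetings, which forces $k_H=0$ and $p_H>0$. By ergodicity the horizontal lines form a doubly infinite sequence, at heights $(y_i)_{i\in\mathbb Z}$. So every vertical segment has an upper end.

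Every vertical segment also has a lower end. Otherwise, by stationarity, some bounded interval of abscissas would contain infinitely many downward half-lines with upper ends above height $0$, contradicting local finiteness.

Given $(y_i)$, the vertical segments from $y_i$ to $y_j$, for $i<j$, therefore form independent Poisson processes of intensities $\lambda_Hp_H(1-p_H)^{j-i-1}$. Conversely, this rule produces a state from any stationary point process $(y_i)$ that is almost surely nonempty and has finite intensity. The rule is invariant under the reflections in both axes, so the images of $\mu$ under these reflections and their product are states. Composing with $\iota$ covers the rest of $D_4$. ∎

**Proof of Corollary 4.** If an active state exists, then $\tau_V+k_V>0$, so (Q) has at most one solution. The same holds for (Q′). The first assertion now follows from Theorem 2. If $\lambda_0>0$, all ergodic components of all states are active, which gives the second. For the loop model, (H) reads $hv=1$ and $h=v$. ∎

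**Proof of Proposition 5.** In a Poisson state, the vertical lines crossing the ray going right from $z$ are independent of $\mathcal N_z$. Symmetrically, the horizontal lines crossing the ray going up from $z$ are independent of the south-east quadrant at $z$. This gives the three zero covariances.

Let $I\times J$ be a square of side $\varepsilon$ with upper right corner $(x_1,y_1)$, and let $x'\ge x_1$ and $y\ge y_1$. The same independence, together with (5) and its symmetric version, gives
$$\operatorname{Cov}\big(\eta_y(I),\zeta_{x'}(J)\big)=e^{-\kappa(x'-x_1)-\kappa'(y-y_1)}\operatorname{Cov}\big(\eta_{y_1}(I),\zeta_{x_1}(J)\big).$$

The two-segment diagrams in the square with both a top and a right output are $\llcorner$, $\vdash$, $\bot$ and $+$. Diagrams with three or more segments contribute $O(\varepsilon^3)$ to the expected product of the outputs, by comparison with a branching process with Poisson$(O(\varepsilon))$ offspring. So the last covariance equals
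$$(\lambda_0+\lambda_Vv+\lambda_Hh+p_\times hv-hv)\,\varepsilon^2+O(\varepsilon^3).$$
By (Q) and (Q′), $\lambda_Vv=k_Hhv-\lambda_0$ and $\lambda_Hh=k_Vhv-\lambda_0$. The coefficient of $\varepsilon^2$ is therefore $p_0hv-\lambda_0$. Summing over squares and letting $\varepsilon\to0$ proves the formula. ∎

## References

1. J. Casse, *Quasi-reversible bullet models: colliding bullet model with creations and a new(?) loop model*, arXiv:2410.00750 (2024).
2. A. Boyer, J. Casse, N. Enriquez, A. Singh, *Reversible Poisson–Kirchhoff systems*, arXiv:2103.14694.
3. D. Aldous, P. Diaconis, *Hammersley's interacting particle process and longest increasing subsequences*, Probab. Theory Related Fields 103 (1995).
4. D. K. Pickard, *Unilateral Markov fields*, Adv. Appl. Probab. 12 (1980).
5. J. Mairesse, I. Marcovici, *Probabilistic cellular automata and random fields with i.i.d. directions*, arXiv:1207.5917.
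6. J. Casse, I. Marcovici, *Probabilistic cellular automata with memory two: invariant laws and multidirectional reversibility*, arXiv:1710.05490.
7. I. Marcovici, S. Taati, *Positive-rate PCA and IPS with stationary Bernoulli measures are rapidly forgetful*, arXiv:2605.16904 (2026).
8. S. Watanabe, *On discontinuous additive functionals and Lévy measures of a Markov process*, Japan. J. Math. 34 (1964).
9. J. Jacod, *Multivariate point processes: predictable projection, Radon–Nikodym derivatives, representation of martingales*, Z. Wahrsch. Verw. Gebiete 31 (1975).
10. M. Hairer, J. C. Mattingly, *Yet another look at Harris' ergodic theorem for Markov chains*, arXiv:0810.2777.
11. R. Holley, *Free energy in a Markovian model of a lattice spin system*, Comm. Math. Phys. 23 (1971).
12. H. Künsch, *Non reversible stationary measures for infinite interacting particle systems*, Z. Wahrsch. Verw. Gebiete 66 (1984).
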